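\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}{}_2^+(\R)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
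\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\pagestyle{plain}
\title[]{CENTRAL CHARGES ON CALABI-YAU THREEFOLDS \\ VIA FOURIER-MUKAI TRANSFORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14J32, 14J33, 37A17}
\keywords{Fourier-Mukai transform, Calabi-Yau threefolds, stability conditions,
unipotent flows}

\begin{abstract}
We prove a surjectivity theorem for the period map of the space of Bridgeland
stability conditions on a compact Calabi-Yau threefold $X$. Suppose that $X$ is
fibred over a curve, is flat over a smooth surface, or contains a $(-1,-1)$-curve,
as the general quintic does. Then every linear form of positive volume on the
lattice of D-brane charges is the central charge of a stability condition, with
at most finitely many exceptions up to autoequivalences and $\GL_2^+(\R)$.

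In the fibred cases the proof rests on fibrewise duality, which forces the
duality group of $X$ to be arithmetic. Ratner's theorem then describes the orbits
of this group on central charges.
\end{abstract}
\maketitle

\section{Introduction}

Bartocci, Bruzzo, Hern\'andez Ruip\'erez and Mu\~noz Porras \cite{BBHM} realized
fibrewise T-duality on an elliptic K3 surface by a Fourier-Mukai transform. Up to
line bundles, its kernel is the ideal sheaf of the relative diagonal. They computed
its action on the charges of D-branes, observed that it respects the masses of BPS
states, and asked for a similar theory in higher dimensions. For threefolds, the
action of such transforms on charges has been compared with the monodromy of the
mirror family in \cite{ACHY,AHK}.

BPS states and their masses are now encoded by stability conditions \cite{Br1}. The
map that sends a stability condition to its central charge is the mirror
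counterpart of the period map, and a basic problem is to find its image. For a K3
surface Bridgeland proved that the distinguished component of the space of
stability conditions covers an explicit period domain, from which the hyperplanes
orthogonal to the $(-2)$-classes are removed \cite{Br2}. For Calabi-Yau threefolds
even the existence of stability conditions is recent. It was proved for quotients of
abelian threefolds in \cite{BMS}, for the quintic in \cite{Li1}, and in general in
\cite{Li2} (cf.~also \cite{LLL}). Each of these constructions provides a particular
region of central charges. We know of no description of the whole image for a
compact threefold with holonomy $SU(3)$.

In this paper we determine the part of the image having positive volume, up to a
finite ambiguity. Let $N$ be the numerical Grothendieck group of a Calabi-Yau
threefold $X$. A linear form $Z\colon N\to\C$ can be written as $\chi(\Omega,-)$,
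and we set $\vol(Z)=-i\chi(\Omega,\bar\Omega)$. The inequality $\vol(Z)>0$ is mirror
to the Hodge-Riemann inequality for a holomorphic 3-form. Here is our main result.

\begin{main}
Let $X$ be a Calabi-Yau threefold satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $X$ contains a smooth rational curve with normal bundle $\Oc(-1)^{\oplus2}$;
\item[(ii)] $X$ has a morphism onto $\PP^1$ with connected fibres;
\item[(iii)] $X$ has a flat morphism onto a smooth surface with connected fibres.
\end{enumerate}
Then the linear forms $Z\colon N\to\C$ with $\vol(Z)>0$ which are not central
charges of stability conditions make up at most finitely many orbits of
$\Aut D^b(X)\times\GL_2^+(\R)$.
\end{main}

The possible exceptions are of an arithmetic nature. If the Picard number is at
least two, they satisfy $Z(N)\simeq\Z^2$. In particular no hyperplane has to be
removed, in contrast with the case of K3 surfaces. We also show that a very general
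fibre of the period map is dense, modulo the two group actions, in the space of
stability conditions of positive volume (Theorem \ref{period}).

The statement resembles Haupt's theorem on the periods of abelian differentials,
and our use of Ratner's theorem is modelled on Kapovich's proof of that result
\cite{Kap}. The orbit closures that we need are known from \cite{Kap,CDF}, and
Verbitsky \cite{Ver} applied the same idea to hyperk\"ahler manifolds. The method
needs an open set of central charges and an arithmetic group acting on it. The first
is obtained from the construction of \cite{Li2}. The second cannot be taken for
granted: for the quintic, the group generated by tensoring with $\Oc_X(1)$ and by the
spherical twist along $\Oc_X$ has infinite index in $\Sp(N)$ \cite{BT}. In the elliptic and
K3-fibred cases we derive arithmeticity from the criterion of Singh and Venkataramana
\cite{SV}, using the fact that the transform of \cite{BBHM}, suitably normalized,
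fixes the charge of $\Oc_X$ up to sign.

The result has the following limits. It concerns the whole space of stability
conditions, rather than one connected component. We do not list the exceptional
orbits, nor decide whether central charges with $\vol(Z)\le0$ occur. The conjecture
at the end of \cite{BBHM}, on the derived equivalence of dual fibrations in all
dimensions, is not addressed.

Section 2 sets up the notation and introduces the transform attached to a
fibration. Section 3 proves that the duality group is arithmetic, and Section 4
describes its orbits. The main theorem and its consequences for mirror symmetry are
in Section 5. The Appendix checks the support property that we require.

\section{The basic construction}

All varieties are over $\C$. By a Calabi-Yau threefold we mean a smooth connected
projective threefold $X$ with $\omega_X\simeq\Oc_X$ and $H^1(X,\Oc_X)=0$. We fix a
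very ample divisor $H$ and denote by $\rho$ the Picard number.

\smallskip
{\it Charges and central charges.} The {\it lattice of charges} $N$ is the quotient
of the Grothendieck group of $X$ by the kernel of the Euler form
$\langle a,b\rangle=\chi(a,b)$. This form is alternating by Serre duality. Since
$H^2(X,\Oc_X)=0$, the Lefschetz theorems show that divisors generate the ring
$H^{\rm even}(X,\Q)$. The Chern character therefore identifies $N_\Q$ with this
ring, and the classes of line bundles span $N_\Q$. The rank of $N$ is $2g$, where
$g=\rho+1\ge2$. We write $o=[\Oc_X]$.

Every $Z\in\Hom(N,\C)$ is of the form $\langle\Omega,-\rangle$ for a unique
$\Omega=a+ib$ with $a,b\in N_\R$. We put
$$\vol(Z)=-i\langle\Omega,\bar\Omega\rangle=-2\langle a,b\rangle,\qquad
\Pc=\{Z\mid\vol(Z)>0\}$$
(cf.~\cite{FKY}, where this quantity is used to define a Weil-Petersson potential).
To check the sign, let $\gamma\in H^{\rm even}(X,\R)$ have constant term $1$, and let
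$Z_t(v)=-\int_Xe^{-itH}\gamma\,\ch(v)$. Riemann-Roch gives
\begin{equation}\label{e:vol}
\vol(Z_t)=-i\int_Xe^{-2itH}\,\gamma\,\gamma^\vee\,(\td X)^{-1}
=\tfrac43\,H^3\,t^3+O(t),
\end{equation}
where ${}^\vee$ acts by $(-1)^k$ on $H^{2k}$. So $Z_t\in\Pc$ for $t\gg0$.

Let $\Gc$ be the space of planes in $N_\R$ on which the Euler form is nondegenerate.
For $Z\in\Pc$ we denote by $P(Z)\in\Gc$ the plane spanned by $a$ and $b$. The map
$Z\mapsto P(Z)$ makes $\Pc$ a principal $\GL_2^+(\R)$-bundle over $\Gc$.

We denote by $\Stab(X)$ the space of stability conditions on $D^b(X)$ whose central
charge $Z$ is defined on $N$ and which have the support property. This means that
$\|[E]\|\le C|Z(E)|$ for all semistable objects $E$, for some norm on $N_\R$ and
some constant $C$. The map
\begin{equation}\label{e:per}
\Stab(X)\to\Hom(N,\C),\qquad\sigma\mapsto Z_\sigma
\end{equation}
is a local homeomorphism (\cite{Br1}; \cite{BMS}, Appendix A). It is equivariant
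for the commuting actions of $\Aut D^b(X)$ and of the universal cover $\GLt$. Let
$\Stab^+(X)$ be the preimage of $\Pc$.

\begin{prop}\label{nonempty}
$\Stab^+(X)$ is not empty.
\end{prop}

This is deduced from \cite{Li2} in the Appendix. For the quintic it is contained in
\cite{Li1}.

\smallskip
{\it The Fourier-Mukai functor of a fibration.} Let $p\colon X\to B$ be a flat
morphism with connected fibres onto a smooth projective variety. Assume that the
general fibre is a curve of genus one or a K3 surface, and let $d\in\{1,2\}$ be its
dimension. Let $\mathcal I_\Delta$ be the ideal sheaf of the diagonal in
$X\times_BX$, regarded as a sheaf on $X\times X$. We denote by $\mathbf S$ the
integral functor with this kernel, and we set
$$\mathbf T(E)=\mathbf S(E)\otimes p^\ast\omega_B^{-1}.$$
For an elliptic K3 surface, $\mathcal I_\Delta$ differs from the Poincar\'e sheaf of
\cite{BBHM} by line bundles on the two factors. The next statement is standard
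(cf.~\cite{AHK}).

\begin{prop}\label{fm}
The functor $\mathbf T$ is an autoequivalence of $D^b(X)$. It acts on $N$ by
\begin{equation}\label{e:f}
\mathbf f(v)=(p^\ast p_\ast v-v)\cdot[p^\ast\omega_B^{-1}],
\end{equation}
and $\mathbf f(o)=(-1)^do$.
\end{prop}

\begin{proof}
By flat base change there is a triangle
$\mathbf S(E)\to p^\ast Rp_\ast E\to E$, which gives \eqref{e:f}. The sheaves
$R^ip_\ast\omega_X$ are torsion-free and $R^dp_\ast\omega_X\simeq\omega_B$
\cite{Kol}. Hence the cone of $\Oc_B\to Rp_\ast\Oc_X$ is $\omega_B[-d]$, and
$\mathbf f(o)=(-1)^do$.

It also follows that the cone $C$ of the unit $\mathrm{id}\to Rp_\ast p^\ast$ is the
equivalence $-\otimes\omega_B[-d]$. The Serre functors of $X$ and $B$ satisfy
$S_X\,p^\ast C\simeq p^\ast S_B$. These two properties say that $p^\ast$ is a
spherical functor, and then the cone $\mathbf S[1]$ of the counit is an
equivalence \cite{Add}.
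\end{proof}

\section{Action on the lattice of charges}

Let $\Gamma_X\subset\Sp(N)$ be the image of $\Aut D^b(X)$. The twist along a
spherical object of class $s$ \cite{ST} acts on $N$ as the transvection
$$T_s(v)=v+\langle v,s\rangle s.$$
Every line bundle on $X$ is spherical.

\begin{thm}\label{arith}
If $X$ satisfies one of the conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)}, then
$\Gamma_X$ has finite index in $\Sp(N)$.
\end{thm}

We use the criterion of Singh and Venkataramana (\cite{SV}, Theorem 1.2) in the
form given to it by Bajpai, Dona and Nitsche (\cite{BDN}, Lemma 1).

\begin{lemma}[\cite{SV,BDN}]\label{crit}
Let $\Gamma\subset\Sp(N)$ be Zariski dense, where $N$ has rank at least four.
If $\Gamma$ contains nontrivial transvections along two linearly independent
orthogonal vectors, then it has finite index.\qed
\end{lemma}

Three more lemmas are needed. The first is a standard argument on groups generated
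by transvections.

\begin{lemma}\label{dense}
The transvections along the classes of line bundles generate a Zariski dense
subgroup of $\Sp(N_\Q)$.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subset\mathfrak{sp}(N_\Q)=\Sym^2N_\Q$ be the Lie algebra of the
Zariski closure. It contains $l^2$ for every class $l$ of a line bundle. Let $W$ be
maximal among the subspaces with $o\in W$ and $\Sym^2W\subset\mathfrak g$.

The bracket $[l^2,w^2]$ equals $\langle l,w\rangle\,lw$ up to a nonzero constant.
If $l$ is not orthogonal to $W$, the vectors $w\in W$ with
$\langle l,w\rangle\ne0$ span $W$. Then $lW\subset\mathfrak g$, and $l\in W$ by
maximality. Given a line bundle $L$, choose $M=\Oc_X(kH)$ with
$\chi(\Oc_X,M)\ne0$ and $\chi(L,M)\ne0$. We get first $[M]\in W$ and then
$[L]\in W$. Thus $W=N_\Q$.
\end{proof}

\begin{lemma}\label{stab}
Let $\Gamma\subset\Sp(N)$ be Zariski dense and contain $T_o$. Suppose that some
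$\psi\in\Gamma$ fixes $o$, and that $(\psi^k-1)N_\Q\not\subset\Q o$ for all $k\ge1$.
Then $\Gamma$ has finite index.
\end{lemma}

\begin{proof}
The orbit $\Gamma o$ is Zariski dense in $N_\Q$. It therefore contains a basis
$u_1,\dots,u_{2g}$ such that the integers $x_j=\langle u_j,o\rangle$ are nonzero.
Choose $k\ge1$ such that $\psi^k$ is the identity of $N$ modulo $\prod_jx_j^2$. For
some $j$ we have $(\psi^k-1)u_j\notin\Q o$. Write $u=u_j$ and $x=x_j$.

By the choice of $k$, we have $\langle\psi^ku,u\rangle=mx^2$ for an integer $m$.
Since $\langle\psi^ku,o\rangle=x$, the vector
$$u'=T_o^m\psi^ku=\psi^ku+mx\,o$$
lies in $\Gamma o$ and satisfies $\langle u',u\rangle=mx^2-mx^2=0$. Moreover
$\langle u',o\rangle=\langle u,o\rangle\ne0$ and $u'\ne u$, so that $u$ and $u'$ are
linearly independent. The transvections $T_u$ and $T_{u'}$ are conjugate to $T_o$
in $\Gamma$, and Lemma \ref{crit} applies.
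\end{proof}

\begin{lemma}\label{inf}
The isometry $\psi=\mathbf f^2$ of Proposition \ref{fm} fixes $o$, and
$(\psi^k-1)N_\Q\not\subset\Q o$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The first claim is in Proposition \ref{fm}. For the second it suffices to find a
nonzero class of rank zero in the image of $\psi^k-1$. Let $F$ be a general fibre,
$\mu=[\Oc_F]$, and let $w$ be the class of a point.

If $d=1$ then $p_\ast\mu=0$ and $p^\ast p_\ast w=\mu$. By \eqref{e:f},
$$\mathbf f(\mu)=-\mu,\qquad\mathbf f(w)=\mu-w.$$
Hence $(\psi^k-1)w=-2k\mu$.

If $d=2$ then $B=\PP^1$. The operator $p_\ast p^\ast$ is multiplication by
$1+[\omega_B]$, which is invertible in $K(\PP^1)_\Q$. So there is a class
$b\in K(\PP^1)_\Q$ such that $e=[\Oc_X(H)]-p^\ast b$ satisfies $p_\ast e=0$. On the
kernel of $p_\ast$ the map $\mathbf f$ is multiplication by
$-[\Oc_X(2F)]=-(1+2\mu)$, and this kernel is preserved by the projection formula.
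Since $\mu^2=0$ we obtain $(\psi^k-1)e=4k\,e\cdot\mu$. This class has rank zero,
and it is nonzero because $\ch_2(e\cdot\mu)=H\cdot F$.
\end{proof}

\smallskip
{\it Proof of Theorem \ref{arith}.} By Lemma \ref{dense} the group $\Gamma_X$ is
Zariski dense. In case (i), let $C$ be the curve. The sheaf $\Oc_C(-1)$ is spherical
\cite{ST}, and its class is orthogonal to $o$ and independent of it. So Lemma
\ref{crit} applies.

In the other cases the general fibre $F$ has trivial canonical bundle. If $F$ is an
abelian surface, then $\chi(\Oc_X(F))=\chi(\Oc_X)+\chi(\Oc_F)=0$, and Lemma
\ref{crit} applies to the classes of $\Oc_X$ and $\Oc_X(F)$. If $F$ is a K3 surface
or a curve of genus one, we conclude by Lemmas \ref{stab} and \ref{inf}.\qed

\section{Orbits of the duality group}

In this Section $\Gamma$ is any subgroup of finite index of $\Sp(N)$. It is a
lattice in $G=\Sp(N_\R)$. Fix $P_0\in\Gc$. The group $G$ acts transitively on $\Gc$,
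and the stabilizer of $P_0$ is
$$M=\Sp(P_0)\times\Sp(P_0^\perp).$$
Thus the $\Gamma$-orbits in $\Gc$ correspond to the $M$-orbits in
$\Gamma\backslash G$, and dense orbits correspond to dense orbits. Since $g\ge2$,
the group $M$ is a product of two connected noncompact simple Lie groups. Moreover
$$\operatorname{Lie}G=\operatorname{Lie}M\oplus(P_0\otimes P_0^\perp),$$
and the second summand is an irreducible $M$-module. It follows that {\it the only
closed connected subgroups containing $M$ are $M$ and $G$}. In particular $M$ is open
in its normalizer.

\begin{defin}
A plane $P\in\Gc$ is {\it special} if it is defined over $\Q$, or if $g=2$ and $P$,
$P^\perp$ are defined over a real quadratic field and are Galois conjugate.
\end{defin}

There are countably many special planes. Part 1 of the next statement is
essentially in \cite{Kap,CDF}; we include its short proof.

\begin{prop}\label{orbits}
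{\rm1.} If $P\in\Gc$ is not special, then $\Gamma P$ is dense in $\Gc$.

{\rm2.} If $U\subset\Gc$ is open and not empty, then $\Gc\setminus\Gamma U$ is a
finite, possibly empty, union of $\Gamma$-orbits of special planes.
\end{prop}

{\it Proof of 1.} Write $P=xP_0$ with $x\in G$. The group $M$ is generated by unipotent
one-parameter subgroups. By Ratner's theorem \cite{Rat}, the closure of $\Gamma xM$
in $\Gamma\backslash G$ is an orbit of finite invariant volume of a closed connected
subgroup containing $M$. So either $\Gamma P$ is dense, or $\Gamma xM$ is closed and
of finite volume.

In the second case $\Gamma\cap xMx^{-1}$ is a lattice in $xMx^{-1}$, and is Zariski
dense in it by Borel's density theorem. The commutant of $xMx^{-1}$ in $\End(N_\R)$
is then defined over $\Q$. This commutant is spanned by the projections onto $P$ and
$P^\perp$, so its rational points form either $\Q\times\Q$ or a real quadratic field.
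In the first case $P$ is rational. In the second, $P$ and $P^\perp$ are Galois
conjugate, hence of the same dimension, and $g=2$.\qed

\smallskip
To prove 2 we must prevent closed orbits from escaping to infinity. Fix a unipotent
one-parameter subgroup $\{u_t\}\subset M$ which projects nontrivially to both
factors. By Moore's theorem it acts ergodically on every closed $M$-orbit of finite
volume.

\begin{lemma}\label{compact}
There is a compact subset of $\Gamma\backslash G$ which meets every closed $M$-orbit
of finite volume.
\end{lemma}

\begin{proof}
Choose a Euclidean norm on $N_\R$ with $|\langle a,b\rangle|\le\|a\|\|b\|$. We use
the nondivergence of unipotent flows in the following form. There is an
$\varepsilon>0$ such that, for every lattice $\Delta\subset N_\R$, one of two things
happens:
\begin{enumerate}
\item[(A)] for some $t$ the lattice $u_t\Delta$ has no nonzero vector of length less
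than $\varepsilon$;
\item[(B)] there is a nonzero $\{u_t\}$-invariant subspace $W$ such that
$\Delta\cap W$ is a lattice in $W$ of covolume less than $1$.
\end{enumerate}
Indeed, only finitely many primitive subgroups of $\Delta$ have covolume less than
$1$. If (B) fails, the covolume of each of them is unbounded along the flow, and
Theorem 5.2 of \cite{KM}, applied to a long interval of time, gives (A).

Let $Y$ be a closed $M$-orbit of finite volume. By ergodicity there is a point
$\Gamma x\in Y$ whose $\{u_t\}$-orbit is dense in $Y$. Put $\Delta=x^{-1}N$, and
suppose that (B) holds. Let $r=\dim W$, and let $\eta$ generate
$\bigwedge^r(\Delta\cap W)$. Then $u_t\eta=\eta$. The set of the points $\Gamma y$ with
$y\eta\in\bigwedge^rN$ is closed, is invariant under $\{u_t\}$, and contains
$\Gamma x$. So it contains $Y$. As $M$ is connected and $\bigwedge^rN$ is discrete,
$M$ fixes $\eta$.

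Hence $W$ is one of $P_0$, $P_0^\perp$, $N_\R$. The Euler form is nondegenerate on $W$
and integral on $\Delta\cap W$, so its Gram determinant there is at least $1$. By the
choice of the norm, this determinant is at most the square of the covolume. This
contradicts (B). Therefore (A) holds, and the claim follows from Mahler's compactness
criterion.
\end{proof}

{\it End of proof of Proposition \ref{orbits}.} An orbit outside $\Gamma U$ is not
dense. By the proof of 1 it consists of special planes, and it corresponds to a
closed $M$-orbit of finite volume. Suppose that there are infinitely many distinct
such $M$-orbits $Y_i$, and let $\nu_i$ be their invariant probability measures. All
the $Y_i$ miss the nonempty open subset $\widetilde U\subset\Gamma\backslash G$
determined by $\Gamma U$.

The $\nu_i$ are ergodic for $\{u_t\}$, and by Lemma \ref{compact} their supports meet
a fixed compact set. Under these assumptions the theorem of Mozes and Shah
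(\cite{MS}, Theorem 1.1 and its corollaries) states the following. A subsequence
converges to a probability measure $\nu$. The support of $\nu$ is a closed orbit of
the identity component $L$ of the stabilizer of $\nu$. Finally, there are elements
$g_i\to1$ of $G$ such that $Y_i\subset(\supp\nu)\,g_i$ for large $i$.

The measure $\nu$ is $M$-invariant and $\nu(\widetilde U)=0$. Hence $L=M$, and
$Y=\supp\nu$ is a closed $M$-orbit. Now $Yg_i$ is an orbit of $g_i^{-1}Mg_i$
containing the $M$-orbit $Y_i$. Comparing tangent spaces, we see that $g_i$
normalizes $M$. Since $M$ is open in its normalizer, $g_i\in M$ for large $i$. Then
$Y_i=Y$ for large $i$, a contradiction.\qed

\section{Central charges and mirror symmetry}

We can now prove the theorem of the Introduction in a more precise form.

\begin{thm}\label{period}
Let $X$ be a Calabi-Yau threefold such that $\Gamma_X$ has finite index in $\Sp(N)$.
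This holds under any of the conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)}.

{\rm1.} There are special planes $P_1,\dots,P_r$, with $r\ge0$, such that a form
$Z\in\Pc$ is the central charge of a stability condition if and only if
$$P(Z)\notin\Gamma_XP_1\cup\dots\cup\Gamma_XP_r.$$

{\rm2.} Let $Z\in\Pc$ be such that $P(Z)$ is not special. Then the translates under
$\Aut D^b(X)\times\GLt$ of the stability conditions with central charge $Z$ form a
dense subset of $\Stab^+(X)$.
\end{thm}

\begin{proof}
Let $\mathcal W\subset\Stab^+(X)$ be open and not empty. Since \eqref{e:per} is a
local homeomorphism, the set $U=\{P(Z_\sigma)\mid\sigma\in\mathcal W\}$ is open in
$\Gc$.

Suppose that $Z\in\Pc$ and $\gamma P(Z)=P(Z_\sigma)$, with $\gamma\in\Gamma_X$ and
$\sigma\in\mathcal W$. Let $\Phi$ be an autoequivalence inducing $\gamma$. The
central charge of $\Phi^{-1}\sigma$ lies in $\Pc$ and has plane $P(Z)$, so it differs
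from $Z$ by an element of $\GL_2^+(\R)$. Acting with a lift of this element we obtain
a stability condition which has central charge $Z$ and has a translate in
$\mathcal W$.

For 1 we take $\mathcal W=\Stab^+(X)$, which is allowed by Proposition
\ref{nonempty}. Then $U$ is $\Gamma_X$-invariant, $Z$ is a central charge exactly
when $P(Z)\in U$, and we apply part 2 of Proposition \ref{orbits}. For 2 we let
$\mathcal W$ be arbitrary and apply part 1 of that Proposition.
\end{proof}

\begin{remark}
A general quintic contains lines with normal bundle $\Oc(-1)^{\oplus2}$ \cite{Katz},
so it satisfies (i). If $\rho\ge2$ the special planes are the rational ones. In that
case Theorem \ref{period} says that every $Z\in\Pc$ whose image $Z(N)$ has rank at
least three is a central charge.
\end{remark}

\begin{remark}\label{comp}
The same proof applies to a connected component of $\Stab(X)$, provided that it
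meets $\Stab^+(X)$ and that its stabilizer has image of finite index in $\Sp(N)$. In
the fibred cases, the latter holds if the component is preserved by the twists along
line bundles and, for elliptic or K3 fibres, by $\mathbf T$. These functors are
expected to be mirror to monodromies \cite{ACHY,AHK}, and so to preserve the
large volume component. We do not prove this.
\end{remark}

Let us compare the result with the picture for K3 surfaces. We keep the assumptions
of Theorem \ref{period}.

\smallskip
(a) The analogue for threefolds of the BPS mass considered in \cite{BBHM} is
$|Z(v)|/\sqrt{\vol(Z)}$. On the distinguished component for a K3 surface, the
central charge of a spherical class never vanishes \cite{Br2}. On $\Stab^+(X)$ there
is no restriction of this kind.

\begin{corol}
For every $v\in N$ there is a $\sigma\in\Stab^+(X)$ with $Z_\sigma(v)=0$.
\end{corol}

\begin{proof}
The subspace $v^\perp\subset N_\R$ has dimension at least $2g-1>g$. So it is not
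isotropic, and it contains uncountably many planes of $\Gc$. One of them is not
special.
\end{proof}

This applies to the class of $\Oc_X$ and to the class of a point. For such a $\sigma$
there are of course no semistable objects of class $v$.

\smallskip
(b) For a K3 surface the stabilizer of a positive plane in $O(2,\rho)$ is compact.
The duality group therefore acts properly on the period domain, and the quotient is
the moduli space of complexified K\"ahler structures. For a threefold the stabilizer
$M$ is not compact, and Proposition \ref{orbits} gives the opposite behaviour.

\begin{corol}
Every proper closed subset of $\Pc$ which is invariant under
$\Gamma_X\times\GL_2^+(\R)$ is a finite union of orbits. Every continuous invariant
function on $\Pc$ is constant.\qed
\end{corol}

Thus a K\"ahler moduli space of positive dimension cannot be singled out by closed,
duality invariant conditions on the plane $P(Z)$.

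\smallskip
{\it Conclusions.} In dimension two, the action of the relative Fourier-Mukai
transform on cohomology identifies points of a Hausdorff period space. In dimension
three the same transform, together with spherical twists, spreads the large volume
region over all of $\Pc$ with the exception of at most finitely many orbits. To obtain
a complete analogue of Haupt's theorem one should find these orbits, and decide whether
every stability condition on a compact Calabi-Yau threefold has positive volume.

\section{Appendix}

Here we prove Proposition \ref{nonempty}. We use the stability conditions of
\cite{Li2}, which have the support property with respect to Hilbert polynomials, and
check that at large volume they have it with respect to $N$. No novelty is claimed
for this fact.

For a nonzero object $E$ we write $\phi^\pm(E)$ for the extreme phases of its
Harder-Narasimhan factors $E_j$, and $m(E)=\sum_j|Z(E_j)|$ for its mass. The distance
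$\operatorname{dist}$ between two slicings is the supremum of the differences between
their functions $\phi^\pm$.

\smallskip
{\it Li's construction.} Let $\iota\colon X\hookrightarrow\PP^n$ be the embedding
given by $H$. Let $A$ be the $n$-th power of an elliptic curve and $\Theta$ its product
polarization. Let $q\colon A\to(\PP^1)^n\to\PP^n$ be the quotient by sign changes and
permutations, so that $q^\ast\Oc(1)=\Oc_A(2\Theta)$. We quote the following from
\cite{Li2}, which builds on \cite{Liu}.

\begin{enumerate}
\item[1.] There is a continuous family of stability conditions $\tau_{a,b}$ on $A$,
for $a>0$ and $b\in\R$, with central charges $-\int_Ae^{-(b+ia)\Theta}\ch$. Tensoring
with $\Oc_A(\Theta)$ translates $b$ by one. The direct image under multiplication by
an integer $k\ge1$ sends $\tau_{k^2a,k^2b}$-semistable objects to
$\tau_{a,b}$-semistable objects of the same phase.
\item[2.] For large $k$, the functor $q^\ast\iota_\ast$ induces from $\tau_{k^2,0}$ a
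stability condition $\sigma_k$ on $X$. Central charges, semistability and phases are
computed after applying this functor. The Hilbert polynomials $h_E$ of the
$\sigma_k$-semistable objects satisfy
\begin{equation}\label{e:hilb}
\|h_E\|\le C\,|Z_{\sigma_k}(E)|
\end{equation}
for a constant $C$ depending on $k$.
\end{enumerate}

By Grothendieck-Riemann-Roch, $Z_{\sigma_k}$ is a positive multiple of the form $Z_t$
in \eqref{e:vol}, where $t=k^2/2$ and $\gamma$ is the inverse Todd class of the normal
bundle. So $\vol(Z_{\sigma_k})>0$ for large $k$. Moreover, tensoring with $\Oc_X(\pm H)$
changes the phases $\phi^\pm$ for $\sigma_k$ by at most
$$\varepsilon_k=\operatorname{dist}(\tau_{k^2,0},\tau_{k^2,2})
\le\operatorname{dist}(\tau_{1,0},\tau_{1,2/k^2}),$$
and $\varepsilon_k\to0$ by continuity.

\begin{lemma}\label{phases}
For every vector bundle $V$ on $X$ there is a constant $c_V$, independent of $k$, with
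the following property. If $E$ is $\sigma_k$-semistable of phase $\phi$, then all the
phases of $E\otimes V$ are within $c_V\varepsilon_k$ of $\phi$.
\end{lemma}

\begin{proof}
Take an exact sequence $0\to R\to F_3\to F_2\to F_1\to F_0\to V\to0$, where $F_j$ is a
sum of copies of $\Oc_X(-a_jH)$ and $a_j\ge0$. Since $\Ext^4(V,R)=0$, the bundle $V$
is a direct summand of the complex $F_\bullet$ in $D^b(X)$. Now $E\otimes F_\bullet$
is an iterated extension of the objects $E\otimes F_j[j]$. Hence
$\phi^-(E\otimes V)\ge\phi-\varepsilon_k\max_ja_j$. The upper bound follows in the
same way from the dual of such a sequence for $V^\vee$.
\end{proof}

{\it Proof of Proposition \ref{nonempty}.} Choose line bundles $L_1,\dots,L_{2g}$
whose classes span $N_\Q$, and exact sequences of vector bundles
$$0\to K_j\to\Oc_X(-a_jH)^{\oplus b_j}\to L_j^{-1}\to0.$$
Fix $k$ so large that $\vol(Z_{\sigma_k})>0$ and that $c_V\varepsilon_k\le1/4$ for each
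of the bundles $V=K_j$ and $V=L_j^{-1}$. Write $Z=Z_{\sigma_k}$.

Let $E$ be semistable of phase $\phi$, and put
$\ell=\operatorname{Re}(e^{-i\pi\phi}Z)$. By Lemma \ref{phases}, each of these bundles
satisfies $0\le m(E\otimes V)\le\sqrt2\,\ell(E\otimes V)$. Since $\ell$ is additive,
$$m(E\otimes L_j^{-1})\le\sqrt2\,\bigl(\ell(E\otimes L_j^{-1})+\ell(E\otimes K_j)\bigr)
\le\sqrt2\,b_j\,|Z(E(-a_jH))|.$$
The number $Z(E(-a_jH))$ is a linear function of $h_E$. So by \eqref{e:hilb} the right
hand side is at most $C'|Z(E)|$, with $C'$ independent of $E$. Applying \eqref{e:hilb}
to the Harder-Narasimhan factors of $E\otimes L_j^{-1}$, we get
$$|\chi(L_j,E)|=|h_{E\otimes L_j^{-1}}(0)|\le C''\,m(E\otimes L_j^{-1})
\le C'C''\,|Z(E)|.$$
The function $v\mapsto\max_j|\chi(L_j,v)|$ is a norm on $N_\R$. Therefore
$\sigma_k\in\Stab^+(X)$.\qed

\end{document}
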